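\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}

\title{Equivariant alpha invariants of birationally super-rigid Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\alpha_G(X)\geqslant\frac{1}{n}$ for every smooth $G$-birationally super-rigid Fano variety $X$ of dimension $n\geqslant 2$.
The order of this bound is optimal: in each dimension $n\geqslant 3$ there are examples with $\alpha_G(X)\leqslant\frac{2}{n+1}$.
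For threefolds we show that $\alpha_G(X)\geqslant\frac{1}{2}$ unless $X$ is a quadric with a $G$-invariant hyperplane section, and that this exception occurs.
\end{abstract}

\maketitle

\tableofcontents

We work over the field of complex numbers, and $G$ always denotes a finite group.

\section{Introduction}
\label{section:intro}

Let $X$ be a Fano variety with terminal singularities, and let $G\subset\mathrm{Aut}(X)$ be a subgroup with $\mathrm{rk}\,\mathrm{Cl}^G(X)=1$.
One calls $X$ \emph{$G$-birationally super-rigid} if each $G$-equivariant birational map from $X$ to a $G$-Mori fibre space is an isomorphism.
The equivariant $\alpha$-invariant of $X$ is
$$
\alpha_G(X)=\inf\big\{\lct(X,\Delta)\ \big|\ \Delta\ \text{is an effective $G$-invariant $\Q$-divisor with}\ \Delta\sim_{\Q}-K_X\big\}.
$$
We drop $G$ from the notation when it is trivial.

Odaka and Okada \cite{OdakaOkada} and Kim, Okada and Won \cite{KimOkadaWon} conjectured that birational rigidity implies K-stability.
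This is known for quasi-smooth weighted complete intersections of dimension three \cite{Okada}.
The $\alpha$-invariant enters through the following result.

\begin{theorem}[{\cite{StibitzZhuang}}]
\label{theorem:SZ}
A birationally super-rigid Fano variety $X$ with $\alpha(X)>\frac{1}{2}$ is K-stable.
\end{theorem}

Stibitz and Zhuang asked whether super-rigidity alone forces $\alpha(X)\geqslant\frac{1}{2}$.
Under extra assumptions on $-K_X$, they proved that $\alpha(X)\geqslant\frac{1}{\dim(X)+1}$.
Cheltsov, Sarikyan and Zhuang found singular super-rigid varieties whose $\alpha$-invariants approach $\frac{1}{2}$, and raised the equivariant problem.

\begin{question}[{\cite[Question~1.5]{CSZ}}]
\label{question:CSZ}
Does $G$-birational super-rigidity of $X$ imply $\alpha_G(X)\geqslant\frac{1}{2}$?
\end{question}

The answer is positive for surfaces and for $\bP^3$, by \cite[Exercise~1.6, Example~1.7]{CSZ}.
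It is negative for certain smooth complete intersections of sufficiently large dimension,
for which $\alpha_G(X)$ is arbitrarily small \cite[Theorem~1.8]{CSZ}.
The case of threefolds was left open in \cite{CSZ}, where a positive answer was expected.

In this paper we answer Question~\ref{question:CSZ} for smooth varieties in every dimension,
and we find the bound that replaces $\frac{1}{2}$ up to a factor of two.
The first result is an unconditional lower bound.

\begin{theorem}
\label{theorem:main}
Let $X$ be a smooth $G$-birationally super-rigid Fano variety of dimension $n\geqslant 2$. Then
$$
\alpha_G(X)\geqslant\frac{1}{n}.
$$
Equality holds if and only if $X$ is a quadric that has a $G$-invariant hyperplane section.
\end{theorem}

\begin{corollary}
Every smooth birationally super-rigid Fano variety $X$ of dimension $n\geqslant 3$ satisfies $\alpha(X)>\frac{1}{n}$.
\end{corollary}

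In dimension three we identify the only smooth variety on which the bound $\frac{1}{2}$ can fail.

\begin{theorem}
\label{theorem:threefolds}
Let $X$ be a smooth $G$-birationally super-rigid Fano threefold.
Then either $\alpha_G(X)\geqslant\frac{1}{2}$, or $X$ is a quadric with a $G$-invariant hyperplane section and $\alpha_G(X)=\frac{1}{3}$.
\end{theorem}

The actions of $\mathfrak{S}_5$ and $\mathfrak{A}_5$ on the quadric by permutations of coordinates preserve a hyperplane section,
but they are not birationally rigid \cite[\S~3]{CSZ}, \cite{PinardinZhang}.
A larger group behaves differently.

\begin{proposition}
\label{proposition:quadric}
The smooth quadric threefold $Q$ is $G$-birationally super-rigid for a group $G$ of order $7200$ that preserves a hyperplane section.
In particular, $\alpha_G(Q)=\frac{1}{3}$.
\end{proposition}

Thus Theorem~\ref{theorem:main} is sharp for $n=3$. Its order of magnitude is correct in all dimensions.

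\begin{theorem}
\label{theorem:Fermat}
Let $n\geqslant 3$ and $\frac{n+2}{2}\leqslant d\leqslant n+1$. Let
$$
X=\big\{x_0^d+x_1^d+\cdots+x_{n+1}^d=0\big\}\subset\bP^{n+1},
$$
and let $G\cong\mumu_d^{n+1}\rtimes\mathfrak{S}_{n+1}$ be generated by the diagonal automorphisms of $X$ and the permutations of $x_1,\ldots,x_{n+1}$.
Then $X$ is $G$-birationally super-rigid, and $\alpha_G(X)\leqslant\frac{1}{n+2-d}$.
\end{theorem}

Taking $d=\lceil\frac{n+2}{2}\rceil$, we obtain

\begin{corollary}
\label{corollary:asymptotic}
For $n\geqslant 3$, let $a_n$ be the infimum of $\alpha_G(X)$ over all smooth $G$-birationally super-rigid Fano varieties of dimension $n$.
Then $a_3=\frac{1}{3}$, and
$$
\frac{1}{n}\leqslant a_n\leqslant\frac{1}{\lfloor n/2\rfloor+1}\leqslant\frac{2}{n+1}.
$$
In particular, Question~\ref{question:CSZ} has a smooth counterexample in every dimension $n\geqslant 3$.
\end{corollary}

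We do not settle the non-equivariant question of Stibitz and Zhuang, even for smooth varieties,
and we do not settle the conjecture on K-stability.

The paper is organized as follows.
Section~\ref{section:preliminary} shows how adjoint forms on a very singular divisor produce a second singular divisor.
We apply this to prove Theorem~\ref{theorem:main} in Section~\ref{section:main} and Theorem~\ref{theorem:threefolds} in Section~\ref{section:threefolds}.
Section~\ref{section:quadric} proves Proposition~\ref{proposition:quadric}, and Section~\ref{section:Fermat} proves Theorem~\ref{theorem:Fermat}.

\section{Preliminary results}
\label{section:preliminary}

We use super-rigidity through the Noether--Fano criterion.
See \cite[Theorem~1.26]{CS08}, and \cite[\S~3.3]{CS16} for the equivariant form.

\begin{theorem}
\label{theorem:NF}
Let $X$ be a smooth Fano variety with $\mathrm{rk}\,\mathrm{Pic}^G(X)=1$.
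Then $X$ is $G$-birationally super-rigid if and only if $(X,\lambda\M)$ is canonical
whenever $\M$ is a $G$-invariant mobile linear system and $\lambda\M\sim_{\Q}-K_X$.
\end{theorem}

We also need Fujita's characterization of projective space.

\begin{theorem}[{\cite[Theorem~2.2]{Fujita}}]
\label{theorem:Fujita}
Let $V$ be a smooth projective variety of dimension $k$, and let $h$ be a nef and big divisor on $V$.
If $H^0(V,K_V+jh)=0$ for $j=1,\ldots,k$, then there is a birational morphism $f\colon V\to\bP^k$ with $h\sim f^*\mathcal{O}_{\bP^k}(1)$.
\end{theorem}

Until the end of Section~\ref{section:threefolds}, let $X$ be a smooth $G$-birationally super-rigid Fano variety of dimension $n\geqslant 2$.
Let $H$ be the ample generator of $\mathrm{Pic}^G(X)$.
Let $D$ be a $G$-irreducible divisor, that is, a reduced divisor whose components form one $G$-orbit. Write
$$
-K_X\sim rH,\qquad D\sim dH.
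$$
Every effective $G$-invariant $\Q$-divisor $\Delta\sim_{\Q}-K_X$ is a convex combination of divisors of the form $\frac{r}{d}D$. Hence
\begin{equation}
\label{equation:alpha}
\alpha_G(X)=\inf_{D}\ \lct\Big(X,\frac{r}{d}D\Big).
\end{equation}

For the rest of this section, suppose that $(X,D)$ is not log canonical.
Fix a prime divisor $E$ over $X$ such that
\begin{equation}
\label{equation:not-lc}
\ord_E(D)>A,
\end{equation}
where $A$ is the log discrepancy of $X$ along $E$. Since $D$ is reduced, $E$ is exceptional.

Call a $\Q$-divisor $\Phi$ on $X$ \emph{admissible} if it is effective and $G$-invariant, $\Phi\sim_{\Q}H$,
and $\Phi$ has no common components with $D$. Set
$$
\eta=\sup\big\{\ord_E(\Phi)\ \big|\ \Phi\ \text{is admissible}\big\}\in\mathbb{R}_{\geqslant 0}.
$$
The next observation is in the spirit of \cite{StibitzZhuang}.

\begin{lemma}
\label{lemma:pencil}
If $\frac{r}{d}\ord_E(D)>A-1$, then $r\eta\leqslant A-1$.
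\end{lemma}

\begin{proof}
Let $\Phi$ be admissible. For sufficiently divisible $N$, the divisors $ND$ and $Nd\Phi$ span a $G$-invariant mobile pencil $\M\subset|NdH|$.
The pair $(X,\frac{r}{Nd}\M)$ is canonical by Theorem~\ref{theorem:NF}, so
$$
\min\Big\{\frac{r}{d}\ord_E(D),\ r\ord_E(\Phi)\Big\}\leqslant A-1.
$$
By assumption, the minimum is not attained by the first number.
\end{proof}

Given an admissible $\Phi$, choose a $G$-equivariant log resolution $\pi\colon W\to X$ of $(X,D+\Phi)$
such that $E$ is a divisor on $W$ and the strict transform $\widetilde{D}$ of $D$ is smooth.
Let $V$ be a component of $\widetilde{D}$, and set
$$
h=\pi^*(H)\big|_V,\qquad F=\pi^*(\Phi)\big|_V.
$$
Then $F\sim_{\Q}h$ is effective and has simple normal crossing support.
Moreover, $\lfloor\theta F\rfloor=\lfloor\theta\pi^*(\Phi)\rfloor|_V$ for all $\theta\geqslant 0$.
The following lemma is a variant of the usual lifting argument for adjoint ideals \cite[\S~9.3.E]{Lazarsfeld}.

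\begin{lemma}
\label{lemma:lifting}
Let $j$ be a positive integer, and let $\theta\in[0,1)$ be rational. Suppose that
$$
H^0\big(V,K_V+jh-\lfloor\theta F\rfloor\big)\ne 0.
$$
Then $\ord_E(D)-A+\theta\ord_E(\Phi)<(d-r+j)\eta$.
\end{lemma}

\begin{proof}
Set $L=K_W+\widetilde{D}+j\pi^*(H)-\lfloor\theta\pi^*(\Phi)\rfloor$. The class of $L$ is $G$-invariant.
The components of $\widetilde{D}$ are disjoint and are permuted transitively by $G$.
So $L|_{\widetilde{D}}$ has a section that is non-zero on each of them.
The divisor $j\pi^*(H)-\theta\pi^*(\Phi)$ is nef and big, so Kawamata--Viehweg vanishing gives $H^1(W,L-\widetilde{D})=0$.
Therefore some $B\in|L|$ contains no component of $\widetilde{D}$.

Write $K_W+\widetilde{D}+N=\pi^*(K_X+D)$, where $N$ is $\pi$-exceptional.
The coefficient of $E$ in $N$ is $\ord_E(D)-A+1$. Set $m=d-r+j$. For every $g\in G$ we have
$$
g(B)+N+\lfloor\theta\pi^*(\Phi)\rfloor\sim\pi^*(mH).
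$$
Thus the divisor on the left is the pull-back of its push-forward.
This push-forward is $g(R)$, where $R=\pi_*(B)+\lfloor\theta\Phi\rfloor$.
The divisor $R\sim mH$ is effective and contains no component of $D$. In particular, $m\geqslant 0$.
Comparing coefficients along $E$, we get
$$
\ord_E\big(g(R)\big)\geqslant\ord_E(D)-A+1+\lfloor\theta\ord_E(\Phi)\rfloor>\ord_E(D)-A+\theta\ord_E(\Phi).
$$
The average of the divisors $g(R)$ is zero if $m=0$, and is $m$ times an admissible divisor if $m>0$.
In both cases its order along $E$ is at most $m\eta$.
\end{proof}

\begin{proposition}
\label{proposition:key}
One has $\ord_E(D)-A\leqslant(d-r+n-1)\eta$.
\end{proposition}

\begin{proof}
If $H^0(V,K_V+jh)\ne 0$ for some $j\in\{1,\ldots,n-1\}$, apply Lemma~\ref{lemma:lifting} with $\theta=0$.

Suppose that all these groups vanish.
They are birational invariants of $(V,h)$, so they vanish for every choice of $\Phi$ and $\pi$.
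Theorem~\ref{theorem:Fujita} gives a birational morphism $f\colon V\to\bP^{n-1}$ with $h\sim f^*\mathcal{O}_{\bP^{n-1}}(1)$.
Then $F=f^*(F')$, where $F'=f_*(F)$ is an effective $\Q$-divisor of degree one.
For $\theta<1$, all multiplicities of $\theta F'$ are less than one, so the pair $(\bP^{n-1},\theta F')$ is Kawamata log terminal.
This means that
$$
K_V+nh-\lfloor\theta F\rfloor\sim K_{V/\bP^{n-1}}-\lfloor\theta f^*(F')\rfloor\geqslant 0.
$$
Lemma~\ref{lemma:lifting} with $j=n$ now gives
$$
\ord_E(D)-A+\theta\ord_E(\Phi)<(d-r+n)\eta
$$
for every admissible $\Phi$ and every rational $\theta\in[0,1)$.
Let $\theta\to 1$ and $\ord_E(\Phi)\to\eta$.
\end{proof}

\section{The proof of Theorem~\ref{theorem:main}}
\label{section:main}

We keep the notation $X$, $H$, $r$, $D$, $d$ of Section~\ref{section:preliminary}.
Theorem~\ref{theorem:main} follows from a bound for each individual divisor.

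\begin{proposition}
\label{proposition:lct}
Let $c=\lct(X,\frac{r}{d}D)$. Then either $c=\frac{d}{r}$, or $c>\frac{d}{d+n-1}$.
\end{proposition}

\begin{proof}
If $(X,D)$ is log canonical, then $c=\frac{d}{r}$.
Otherwise, a divisor $E$ that computes $c$ satisfies \eqref{equation:not-lc}.
We may assume that $c<1$. Then $r\eta\leqslant A-1$ by Lemma~\ref{lemma:pencil}.
Set $m=d-r+n-1$. Proposition~\ref{proposition:key} and \eqref{equation:not-lc} show that $m>0$ and
$$
\frac{A}{c}=\frac{r}{d}\ord_E(D)\leqslant\frac{rA+m(A-1)}{d}<\frac{d+n-1}{d}A.
$$
This is the required inequality.
\end{proof}

By \cite{KobayashiOchiai}, we have $r\leqslant n+1$.
Moreover, $X\cong\bP^n$ if $r=n+1$, and $X$ is a quadric with hyperplane class $H$ if $r=n$.

\begin{corollary}
\label{corollary:degree-two}
If $d\geqslant 2$, then $\lct(X,\frac{r}{d}D)\geqslant\frac{2}{n+1}$.
\end{corollary}

\begin{lemma}
\label{lemma:hyperplane}
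If $d=1$, then $r\leqslant n$.
\end{lemma}

\begin{proof}
Otherwise $D$ is a $G$-invariant hyperplane in $\bP^n$.
By complete reducibility, $G$ fixes a point of $\bP^n$.
The blow-up of this point is a $G$-Mori fibre space over $\bP^{n-1}$, which contradicts super-rigidity.
\end{proof}

We can now prove Theorem~\ref{theorem:main}.
The divisors with $d\geqslant 2$ contribute at least $\frac{2}{n+1}>\frac{1}{n}$ to \eqref{equation:alpha}.
If $d=1$, then Proposition~\ref{proposition:lct} and Lemma~\ref{lemma:hyperplane} give $\lct(X,rD)\geqslant\frac{1}{n}$,
and equality forces $r=n$. This proves that $\alpha_G(X)\geqslant\frac{1}{n}$.

The log canonical threshold takes only finitely many values on $|H|$.
So if $\alpha_G(X)=\frac{1}{n}$, then the infimum in \eqref{equation:alpha} is attained by a divisor with $d=1$, and $r=n$.
Thus $X$ is a quadric with a $G$-invariant hyperplane section.
Conversely, such a section gives $\alpha_G(X)\leqslant\frac{1}{n}$.

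\section{The proof of Theorem~\ref{theorem:threefolds}}
\label{section:threefolds}

Let $n=3$, and suppose that $X$ is not a quadric with a $G$-invariant hyperplane section.
We have to show that $\lct(X,\frac{r}{d}D)\geqslant\frac{1}{2}$ for every $G$-irreducible divisor $D$.
By Corollary~\ref{corollary:degree-two} and Lemma~\ref{lemma:hyperplane}, we may assume that $d=1$ and $r\leqslant 2$.

Suppose that $r=2$. Since $\mathrm{rk}\,\mathrm{Pic}^G(X)=1$, the threefold $X$ is a del Pezzo threefold of degree at most~$6$.
All of these have $\alpha(X)=\frac{1}{2}$ by \cite[Theorem~1.7]{CS08}, and we are done.

From now on $r=d=1$, so $D\in|-K_X|$. The system $|-K_X|$ is base point free.
Indeed, by \cite[Theorem~2.4.5]{IP}, the only smooth Fano threefolds for which this fails are
the blow-up of a del Pezzo threefold of degree one along an elliptic curve,
and the product of $\bP^1$ with a del Pezzo surface of degree one.
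Both have invariant Picard rank at least two for every group.

Suppose that $\lct(X,D)<\frac{1}{2}$, and choose $E$ with $\ord_E(D)>2A$. We will derive a contradiction.
Let $S$ be the normalization of a component of $D$, and let $H_S$ be the pull-back of $H$ to $S$.

\begin{lemma}
\label{lemma:cone}
The system $|H_S|$ embeds $S$ as a plane or as a cone over a rational normal curve.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:pencil}, we have $\ord_E(D)-A>A>\eta$.
So we can choose an admissible $\Phi$ and a rational $\theta\in(0,1)$ such that
$$
\ord_E(D)-A+\theta\ord_E(\Phi)>2\eta.
$$
Let $V$, $h$, $F$ be as in Section~\ref{section:preliminary}, with $V$ a resolution of $S$.
Lemma~\ref{lemma:lifting} with $j=2$ gives
$$
H^0\big(V,K_V+2h-\lfloor\theta F\rfloor\big)=0.
$$
A general curve $\Gamma\in|h|$ is smooth and irreducible.
Kawamata--Viehweg vanishing gives $H^1(V,K_V+h-\lfloor\theta F\rfloor)=0$, and therefore
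$$
H^0\big(\Gamma,K_\Gamma+(h-\lfloor\theta F\rfloor)|_\Gamma\big)=0.
$$
The integer $b=h\cdot(h-\lfloor\theta F\rfloor)$ is at least $(1-\theta)h^2>0$.
By Riemann--Roch, the last group has dimension $g(\Gamma)-1+b$. Hence $g(\Gamma)=0$ and $b=1$.

It follows that $V$ is rational and $h^0(V,h)=h^2+2$.
So the finite morphism given by $|H_S|$ maps $S$ birationally onto a surface of minimal degree.
Such surfaces are normal, so this morphism is an isomorphism onto its image.
By del Pezzo's classification, it remains to exclude the Veronese surface and the smooth scrolls.

Suppose that $S$ is one of these. Let $\Phi_S$ be the pull-back of $\Phi$ to $S$, and set $B=H_S-\lfloor\theta\Phi_S\rfloor$.
Then $H_S\cdot B=b=1$. This is impossible on the Veronese surface, where all degrees are even.
The divisor $B\sim_{\Q}(1-\theta)H_S+\{\theta\Phi_S\}$ is big.
On a scroll with minimal section $\sigma$ and fibre $f$, this gives $B\sim x\sigma+yf$ with integers $x,y\geqslant 1$.
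Then $H_S\cdot B\geqslant 2$, which is again impossible.
\end{proof}

\begin{lemma}
\label{lemma:irreducible}
The divisor $D$ is irreducible, and $\mathrm{rk}\,\mathrm{Pic}(X)=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:cone}, all curves in one component of $D$ are numerically proportional on $X$.
The ample divisor $D$ is connected, and two components that meet have a common curve.
Hence all curves in $D$ are numerically proportional.

Let $\ell\subset D$ be the image of a line in $S$. Then $D\cdot\ell=1$, and $g(\ell)\equiv\ell$ for all $g\in G$.
So all components of $D$ have the same intersection number with $\ell$.
These integers add up to one, so $D$ is irreducible.

Finally, let $N$ be a divisor on $X$ with $N\cdot\ell=0$.
Then $N|_D\equiv 0$, which gives $N\cdot H^2=N^2\cdot H=0$. By the Hodge index theorem, $N\equiv 0$.
\end{proof}

The degree of $S$ is therefore $\delta=(-K_X)^3$. This number is even, so $S$ is a cone with $\delta\geqslant 2$.

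\begin{lemma}
\label{lemma:degree}
One has $\delta\leqslant 4$.
\end{lemma}

\begin{proof}
Let $P\in D$ be the image of the vertex of $S$, and set $\mu=\mult_P(D)$.
The vertex has multiplicity $\delta$, and $S\to D$ is finite and birational. Hence $\mu\geqslant\delta$.

Let $Y\to X$ be the blow-up of $P$, let $E_P$ be its exceptional divisor, and let $D_Y$ be the strict transform of $D$. Then
$$
K_Y+D_Y\sim(2-\mu)E_P.
$$
Let $T$ be the minimal resolution of the normalization of $D_Y$.
By adjunction, the pull-back of $K_Y+D_Y$ to $T$ is linearly equivalent to $K_T+C$ for an effective divisor $C$.
The surface $T$ is a resolution of $S$, so it dominates the minimal resolution $\mathbb{F}_\delta$ of $S$.
Let $f\subset T$ be a general fibre of the induced ruling.
Its image in $X$ passes through $P$, so $E_P\cdot f\geqslant 1$. On the other hand,
$$
(2-\mu)E_P\cdot f=(K_T+C)\cdot f\geqslant-2.
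$$
Thus $\delta\leqslant\mu\leqslant 4$.
\end{proof}

By \cite{IP}, the threefold $X$ is now one of the following:
\begin{itemize}
\item a double cover of $\bP^3$ branched over a smooth sextic;
\item a smooth quartic in $\bP^4$;
\item a double cover of a smooth quadric branched over a smooth quartic section.
\end{itemize}
In each case $D$ is the pull-back of a hyperplane.
A hyperplane section of a smooth non-degenerate complete intersection has finitely many singular points \cite{Ishii}.
Apply this to the quartic, the quadric and the branch surfaces.
It follows that $D$ has isolated singularities, so $D$ is normal and $D=S$.
But $K_D\sim 0$, whereas $-K_S$ is ample. This contradiction proves Theorem~\ref{theorem:threefolds}.

\section{A quadric threefold with icosahedral symmetry}
\label{section:quadric}

In this section we prove Proposition~\ref{proposition:quadric}. Write
$$
Q=\big\{x_0^2=\det(x)\big\}\subset\bP\big(\mathbb{C}\oplus\mathrm{Mat}_{2\times 2}(\mathbb{C})\big),
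$$
and let $S$ be the hyperplane section $x_0=0$.
Let $2.\mathfrak{A}_5\subset\mathrm{SL}_2(\mathbb{C})$ be the binary icosahedral group.
The group $2.\mathfrak{A}_5\times 2.\mathfrak{A}_5$ acts on $Q$ by left and right multiplication of the matrix $x$.
Its image $G\subset\mathrm{Aut}(Q)$ has order $7200$. We use two properties of this action:
\begin{itemize}
\item $G$ acts on $S\cong\bP^1\times\bP^1$ through the product action of $\mathfrak{A}_5\times\mathfrak{A}_5$;
\item every $G$-orbit in $Q\setminus S\cong\mathrm{SL}_2(\mathbb{C})$ has at least $120$ points.
\end{itemize}
Let $\M$ be a $G$-invariant mobile linear system on $Q$, and take $\lambda$ with $\lambda\M\sim_{\Q}-K_Q\sim 3S$.

\begin{lemma}
\label{lemma:boundary}
For every point $P\in S$, one has $\lambda\mult_P(\M)\leqslant\frac{1}{2}$.
\end{lemma}

\begin{proof}
Take a general $M\in\M$, and set $\Theta=\frac{\lambda}{|G|}\sum_{g\in G}g(M)|_S$.
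This is an effective $G$-invariant $\Q$-divisor of bidegree $(3,3)$, and $\lambda\mult_P(\M)\leqslant\mult_P(\Theta)$.

Let $f$ be the fibre of the first projection that contains $P$.
Write $\Theta=af+\Theta'$, where $f\not\subset\mathrm{Supp}(\Theta')$.
Every $\mathfrak{A}_5$-orbit in $\bP^1$ has at least $12$ points.
Using the first factor of $\mathfrak{A}_5\times\mathfrak{A}_5$, we get $12a\leqslant 3$.
The second factor preserves $f$ and $\Theta'$, so $12\mult_P(\Theta')\leqslant\Theta'\cdot f=3$.
\end{proof}

Suppose that $(Q,\lambda\M)$ is not canonical along a divisor $E$ with center $Z$.
Then $\lambda\mult_Z(\M)>1$, so $Z\cap S=\varnothing$ by Lemma~\ref{lemma:boundary}.
Since $S$ is ample, $Z$ is a point. The discrepancy $a$ of $Q$ along $E$ is then at least $2$.
As in \cite[Remark~3.6]{CSZ}, we get
$$
\frac{3}{2}\lambda\ord_E(\M)>\frac{3}{2}a\geqslant a+1.
$$

Let $\Sigma$ be the subscheme defined by the multiplier ideal $\mathcal{J}$ of $(Q,\frac{3}{2}\lambda\M)$.
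It contains the $G$-orbit of $Z$. It is disjoint from $S$ by Lemma~\ref{lemma:boundary}, so it is finite.
Since $K_Q+\frac{3}{2}\lambda\M\sim_{\Q}\frac{3}{2}S$, Nadel vanishing gives $H^1(Q,\mathcal{J}\otimes\mathcal{O}_Q(2S))=0$. Therefore
$$
120\leqslant h^0(\mathcal{O}_\Sigma)\leqslant h^0\big(Q,\mathcal{O}_Q(2S)\big)=14,
$$
a contradiction. So $Q$ is $G$-birationally super-rigid by Theorem~\ref{theorem:NF},
and $\alpha_G(Q)=\frac{1}{3}$ by Theorem~\ref{theorem:main}.

\section{The proof of Theorem~\ref{theorem:Fermat}}
\label{section:Fermat}

As in \cite[\S~4]{CSZ}, we split an invariant linear system into eigenvectors of the diagonal subgroup
and pass to the $d$-th powers of the coordinates.
We then compare an arbitrary valuation with a monomial one, using the following lemma.

\begin{lemma}
\label{lemma:toric}
Let $f\in\mathbb{C}[t_1,\ldots,t_n]$ be a non-zero polynomial of degree $e$, and let $t^\gamma$ be a monomial that occurs in $f$.
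Let $v$ be a divisorial valuation with a center on $\mathbb{A}^n$,
and let $A'$ be its log discrepancy with respect to the pair $(\mathbb{A}^n,\{t_1\cdots t_n=0\})$. Then
$$
v(f)\leqslant v(t^\gamma)+eA'.
$$
\end{lemma}

\begin{proof}
We may assume that $e>0$.
Choose a regular subdivision of the positive orthant such that the support function of the Newton polytope of $f$ is linear on each cone.
Let $U\to\mathbb{A}^n$ be the corresponding toric modification.
Let $\partial$ be the toric boundary of $U$, and let $R$ be the part of the divisor of $f$ on $U$ that is not supported in $\partial$.
By the choice of the subdivision, $R$ contains no torus orbit, and
$$
v(f)=v(R)+\min\big\{v(t^\beta)\ \big|\ t^\beta\ \text{occurs in}\ f\big\}.
$$

Let $O\subset U$ be a torus orbit.
The pull-back of $R|_O$ under the smooth quotient map $(\mathbb{C}^*)^n\to O$ is given by an initial form of $f$.
This is a non-zero polynomial of degree at most $e$.
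So all multiplicities of $R|_O$ are at most $e$, and $(O,\frac{1}{e}R|_O)$ is log canonical.
By inversion of adjunction \cite{Kawakita}, the pair $(U,\partial+\frac{1}{e}R)$ is log canonical near $O$.

Since $O$ is arbitrary, this pair is log canonical.
The log discrepancy of $v$ with respect to $(U,\partial)$ is $A'$, so $v(R)\leqslant eA'$.
\end{proof}

Let $X$ and $G$ be as in Theorem~\ref{theorem:Fermat}.
Let $H$ be the hyperplane class and set $r=n+2-d$, so that $-K_X\sim rH$.
The assumptions on $n$ and $d$ imply $d\geqslant 3$ and
\begin{equation}
\label{equation:index}
r\leqslant d,\qquad r\leqslant n-1.
\end{equation}
Let $B_i\subset X$ be the prime divisor $x_i=0$. Since $B_0$ is $G$-invariant, we have $\alpha_G(X)\leqslant\frac{1}{r}$.

Let $\M\subset|kH|$ be a $G$-invariant mobile linear system, and set $\lambda=\frac{r}{k}$.
Let $E$ be an exceptional prime divisor over $X$, with center $Z$ and log discrepancy $A$.
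By Theorem~\ref{theorem:NF}, it is enough to prove that
\begin{equation}
\label{equation:goal}
\lambda\ord_E(\M)\leqslant A-1.
\end{equation}

Set $w_i=\ord_E(B_i)$ and $w=w_0+\cdots+w_{n+1}$.
Any $n+1$ of the divisors $B_i$ have empty intersection, so at most $n$ of the integers $w_i$ are positive.
Choose an index $j$ as follows. If $w_0>0$ or $w=0$, let $j=0$. Otherwise, take any $j$ with $w_j>0$.
Then choose a subset
$$
I'\subset\{1,\ldots,n+1\}\setminus\{j\}
$$
with $n-1$ elements such that $I=I'\cup\{j\}$ contains every $i$ with $w_i>0$.
Let $l$ and $l'$ be the two indices outside $I$. Neither $x_l$ nor $x_{l'}$ vanishes identically on $Z$.

Put $y_i=x_i/x_l$. On the open subset $x_lx_{l'}\ne 0$ of $X$, the functions $y_i$ with $i\in I$ are \'etale coordinates.
The functions $t_i=y_i^d$ with $i\in I$ map this subset to $\mathbb{A}^n$.
Let $v$ be the restriction of $\ord_E$ to the function field of $\mathbb{A}^n$.
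The form $\bigwedge_{i\in I}\frac{dt_i}{t_i}$ pulls back to a constant multiple of $\bigwedge_{i\in I}\frac{dy_i}{y_i}$.
So the number $A'$ in Lemma~\ref{lemma:toric} equals $A-w$.

The space of sections that defines $\M$ is spanned by eigenvectors of the diagonal group $\mumu_d^{n+2}$.
Each eigenvector is a monomial times a polynomial in $x_0^d,\ldots,x_{n+1}^d$.
Since $\M$ is mobile, one of these eigenvectors $s$ does not vanish identically on $B_j$.
Using $y_{l'}^d=-1-\sum_{i\in I}t_i$, we can write
\begin{equation}
\label{equation:eigenvector}
\frac{s}{x_l^k}=y_{l'}^{a}\cdot\prod_{i\in I'}y_i^{a_i}\cdot f(t),\qquad \sum_{i\in I'}a_i+d\deg(f)\leqslant k,
\end{equation}
where $a$ and the $a_i$ are non-negative integers, and the polynomial $f$ is not divisible by $t_j$.

First suppose that $w=0$. Then the $t_i$ are \'etale coordinates near a general point $P\in Z$,
and the monomial in \eqref{equation:eigenvector} does not vanish at $P$. By \eqref{equation:index},
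$$
\lambda\mult_P(\M)\leqslant\lambda\deg(f)\leqslant\frac{r}{d}\leqslant 1.
$$
So $(X,\lambda\M)$ is canonical at $P$, and \eqref{equation:goal} holds.

Now suppose that $w>0$, so that $w_j\geqslant 1$.
Pick a monomial $t^\gamma$ of $f$ with $\gamma_j=0$, and set $b_i=a_i+d\gamma_i$ for $i\in I'$.
Then $\sum_{i\in I'}b_i\leqslant k$.
All permutations of $I'$ belong to $G$.
Applying one of them to $s$ gives another section of $\M$ of the form \eqref{equation:eigenvector}, with the numbers $b_i$ permuted.
The average of $\sum_{i\in I'}b_iw_i$ over these permutations is
$$
\frac{1}{n-1}\Big(\sum_{i\in I'}b_i\Big)\Big(\sum_{i\in I'}w_i\Big)\leqslant\frac{k(w-1)}{n-1}.
$$
After replacing $s$ by a suitable permutation of it, we may assume that $\sum_{i\in I'}b_iw_i\leqslant\frac{k(w-1)}{n-1}$.
Lemma~\ref{lemma:toric} and \eqref{equation:index} now give
$$
\lambda\ord_E(\M)\leqslant\lambda\Big(\sum_{i\in I'}b_iw_i+\frac{k}{d}(A-w)\Big)
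\leqslant\frac{r}{n-1}(w-1)+\frac{r}{d}(A-w)\leqslant A-1.
$$
This proves \eqref{equation:goal}, and with it Theorem~\ref{theorem:Fermat}.

\begin{thebibliography}{99}

\bibitem{CSZ}
I.~Cheltsov, A.~Sarikyan, Z.~Zhuang, \emph{Birational rigidity and alpha invariants of Fano varieties},
London Math. Soc. Lecture Note Ser. \textbf{489} (2025), 286--318.

\bibitem{CS08}
I.~Cheltsov, C.~Shramov, \emph{Log canonical thresholds of smooth Fano threefolds},
Russian Math. Surveys \textbf{63} (2008), 859--958.

\bibitem{CS16}
I.~Cheltsov, C.~Shramov, \emph{Cremona groups and the icosahedron}, CRC Press, 2016.

\bibitem{Fujita}
T.~Fujita, \emph{Remarks on quasi-polarized varieties}, Nagoya Math. J. \textbf{115} (1989), 105--123.

\bibitem{Ishii}
S.~Ishii, \emph{A characterization of hyperplane cuts of a smooth complete intersection},
Proc. Japan Acad. Ser.~A \textbf{58} (1982), 309--311.

\bibitem{IP}
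V.~Iskovskikh, Yu.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem{Kawakita}
M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem{KimOkadaWon}
I.~Kim, T.~Okada, J.~Won, \emph{Alpha invariants of birationally rigid Fano three-folds},
Int. Math. Res. Not. (2018), 2745--2800.

\bibitem{KobayashiOchiai}
S.~Kobayashi, T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics},
J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{OdakaOkada}
Y.~Odaka, T.~Okada, \emph{Birational superrigidity and slope stability of Fano manifolds},
Math. Z. \textbf{275} (2013), 1109--1119.

\bibitem{Okada}
T.~Okada, \emph{K-stability and birational rigidity of Fano 3-fold weighted complete intersections}, arXiv:2609.01389.

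\bibitem{PinardinZhang}
A.~Pinardin, Z.~Zhang, \emph{$\mathfrak{A}_5$-equivariant geometry of quadric threefolds}, arXiv:2508.11496.

\bibitem{StibitzZhuang}
C.~Stibitz, Z.~Zhuang, \emph{K-stability of birationally superrigid Fano varieties},
Compos. Math. \textbf{155} (2019), 1845--1852.

\end{thebibliography}

\end{document}
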